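\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{nota}[subsection]{Notation}
\newtheorem{constr}[subsection]{Construction}
\newtheorem{fact}[subsection]{Fact}
\newtheorem{problem}[subsection]{Problem}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
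\DeclareMathOperator{\im}{im}

\title{Lifting Rota--Baxter operators to free nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Rota--Baxter operator on a group which preserves the lower central series induces a graded Rota--Baxter operator on the associated Lie ring. Bardakov and Sangare ask whether every graded Rota--Baxter operator on a free nilpotent Lie ring arises in this way from the free nilpotent group. We show that the answer is negative in every rank $n\geq 2$. Counterexamples exist for every class $c\geq5$ if $n\geq 3$, and for every class $c\geq 10$ if $n=2$.

We also locate the obstruction. After localisation at a prime $p$, all operators lift in all ranks if and only if $c\leq p$. In any fixed rank $n\geq2$, the only subring of $\Q$ over which all operators lift is $\Q$ itself.
\end{abstract}

\tableofcontents

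\section*{Introduction and statement of results}
\addcontentsline{toc}{section}{Introduction and statement of results}

Rota--Baxter operators of weight one on Lie algebras encode solutions of the modified classical Yang--Baxter equation and the factorisation problems attached to them \cite{STS}. Their counterparts on groups were introduced by Guo, Lang and Sheng \cite{GLS}. These give rise to skew braces, and hence to set-theoretic solutions of the Yang--Baxter equation (see \cite{BG2}).

A smooth Rota--Baxter operator on a Lie group can be differentiated to one on the Lie algebra \cite{GLS}. For an abstract group, Bardakov and Gubarev \cite{BG} replace differentiation by passage to the graded Lie ring of the lower central series. Several results go in the opposite direction, among them the local integration theorem of \cite{JSZ} and the Lazard correspondences for braces and skew braces in \cite{Smo,Tra}. All of these divide by integers. Our subject is the corresponding problem over $\Z$.
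\medskip

To state it, recall that a \emph{Rota--Baxter operator} (always of weight one) on a Lie ring is an additive map $R$ with
\[
 [Ru,Rv]=R\bigl([Ru,v]+[u,Rv]+[u,v]\bigr).
\]
A \emph{Rota--Baxter operator} on a group $G$ is a map $B\colon G\to G$ with
\[
 B(g)B(h)=B\bigl(gB(g)hB(g)^{-1}\bigr).
\]
Let $G=N_{n,c}$ be the free nilpotent group of rank $n$ and class $c$, with lower central series $(G_k)$. Its graded Lie ring is the free nilpotent Lie ring $L_{n,c}=\bigoplus_k G_k/G_{k+1}$. An operator on $L_{n,c}$ is \emph{graded} if it preserves each summand. We say that a graded Rota--Baxter operator $R$ \emph{lifts} if there is a Rota--Baxter operator $B$ on $G$ such that
\[
 B(G_k)\subseteq G_k\quad\text{and}\quad R(gG_{k+1})=B(g)G_{k+1}\qquad\text{for all }k\geq1,\ g\in G_k .
\]
Bardakov and Sangare \cite[Question 8.1]{BS} ask whether, for $n,c\geq2$, every graded Rota--Baxter operator on $L_{n,c}$ lifts. The closest earlier result we know is their Proposition 3.7, which solves a variant of the problem for degree-raising operators in the case $n=c=2$. We answer the question as follows.
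\bigskip

\textbf{Theorem A} \emph{Let $n\geq3$ and $c\geq5$, or let $n=2$ and $c\geq10$. Then there is a graded Rota--Baxter operator on $L_{n,c}$ which does not lift to $N_{n,c}$.}
\bigskip

The smallest of these operators is written out in Example \ref{ex: golden}. Its coefficients come from powers of the golden ratio.

To see which primes cause the failure, we allow coefficients in a subring $\Lambda$ of $\Q$. Thus $L_{n,c}$ is replaced by $L^\Lambda_{n,c}=\Lambda\otimes L_{n,c}$, and $N_{n,c}$ by its localisation $N^\Lambda_{n,c}$ (see Notation \ref{nota: groups}). Lifts are defined as before.
\bigskip

\textbf{Theorem B} \emph{Let $n,c\geq 2$.
\begin{itemize}
 \item[\textup{(a)}] If $(c-1)!$ is invertible in $\Lambda$, then every graded Rota--Baxter operator on $L^\Lambda_{n,c}$ lifts.
 \item[\textup{(b)}] If $\Lambda=\Z_{(p)}$ and $p<c<2(n-1)(p-1)$, then some graded Rota--Baxter operator on $L^\Lambda_{n,c}$ does not lift.
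\end{itemize}
In particular, over $\Z_{(p)}$ all operators of class $c$ lift in all ranks if and only if $c\leq p$.}
\bigskip

Part (a) answers the original question positively for $c=2$ and every $n$. It is a variation on the Lazard correspondence \cite{Laz}. It reaches one degree further because the commutator formula has better denominators than the Baker--Campbell--Hausdorff formula, a known fact which is also exploited in \cite{Nai}.

The operators in (b) need not be defined over $\Z$, and their rank grows with $c$ when $p$ is fixed. Our last result shows that every prime obstructs some integral operator, in every rank.
\bigskip

\textbf{Theorem C} \emph{Let $p$ be a prime and $n\geq2$. For all sufficiently large $c$ there is a graded Rota--Baxter operator on $L_{n,c}$ whose extension to $L^\Lambda_{n,c}$ does not lift for any $\Lambda$ in which $p$ is not invertible. Consequently, for fixed $n\geq 2$, all operators of all classes lift over $\Lambda$ if and only if $\Lambda=\Q$.}
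\bigskip

The proofs use the well-known description of a Rota--Baxter operator by its graph in the direct square (see \cite{STS} for Lie algebras and \cite{BG} for groups). A lift is then a subgroup with a prescribed graded Lie ring. The obstruction comes from the different behaviour of multiples and powers. Modulo $p$, the element $py$ of a Lie ring acts as zero, whereas the $p$-th power of a group element acting as $1+Y$ acts as $1+Y^p$. To make this difference visible with an operator over $\Z$, we need several linear expressions in one algebraic integer to be units at once. A theorem of Skolem \cite{Sko} provides such an integer.

We do not determine all pairs $(n,c)$ for which lifting fails over $\Z$. The remaining ones are listed in Problem \ref{problem}.

\section{Rota--Baxter operators and their graphs}

This section fixes notation and restates the lifting problem in terms of subgroups. The classical results on which we rely are collected in Appendix \ref{app}.

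\begin{nota}\label{nota: filtered}
Let $K$ be a group with a finite descending chain of normal subgroups $K_k$ which ends in the trivial group and has abelian quotients. We write these quotients additively and call the quotient map $\sigma_k\colon K_k\to K_k/K_{k+1}$ the \emph{symbol} of degree $k$. The \emph{leading term} of $g\in K_k\setminus K_{k+1}$ is $\sigma_k(g)$. For a subgroup $H$ of $K$ we put
\[
 \gr H=\bigoplus_k\sigma_k(H\cap K_k).
\]
If $H\subseteq H'$ and $\gr H=\gr H'$, then $H=H'$ by descending induction on $k$. The square $K\times K$ is filtered by the subgroups $K_k\times K_k$.
\end{nota}

\begin{nota}\label{nota: groups}
Fix $n,c\geq2$ and a subring $\Lambda$ of $\Q$. Let $L=L^\Lambda_{n,c}=L_1\oplus\dots\oplus L_c$, with free generators $x_1,\dots,x_n$. Inside the rational nilpotent group $\exp(\Q L)$ we consider the subgroup
\[
 G=N^\Lambda_{n,c}=\langle\,\exp(\lambda x_i)\mid\lambda\in\Lambda,\ 1\leq i\leq n\,\rangle,
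 \qquad G_k=G\cap\exp(\Q L_{\geq k}).
\]
For $\Lambda=\Z$ this is $N_{n,c}$ with its lower central series, and $\gr G=L$ (Fact \ref{fact: magnus}). In general, $G$ is the directed union of the groups $\langle\exp(x_1/m),\dots,\exp(x_n/m)\rangle$, where $m$ runs through the positive integers invertible in $\Lambda$. So again $\gr G=L$. We put $\Gamma=G\times G$ and $\Gamma_k=G_k\times G_k$.
\end{nota}

\begin{defn}
The \emph{graph} of an endomorphism $R$ of an abelian group $V$ is
\[
 \fh_R=\{(u+Ru,\,Ru)\mid u\in V\}\subseteq V\oplus V .
\]
It is a complement of the diagonal.
\end{defn}

For $V=L$, the two components of $[(u+Ru,Ru),(v+Rv,Rv)]$ differ by $[Ru,v]+[u,Rv]+[u,v]$. Hence $R$ is a Rota--Baxter operator exactly when $\fh_R$ is a Lie subring of $L\oplus L$. Note also that additive endomorphisms of $L$ are automatically $\Lambda$-linear.

\begin{lem}\label{lem: graph}
A graded Rota--Baxter operator $R$ on $L$ lifts if and only if $\Gamma$ has a subgroup $H$ with $\gr H=\fh_R$.
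\end{lem}

\begin{proof}
Let $B$ be a lift. Put $\iota(g)=(gB(g),B(g))$ and $g\circ h=gB(g)hB(g)^{-1}$. The Rota--Baxter identity gives $\iota(1)=1$ and $\iota(g)\iota(h)=\iota(g\circ h)$. Since $g\circ h=1$ for $h=B(g)^{-1}g^{-1}B(g)$, the set $H=\iota(G)$ is a subgroup. Moreover $H\cap\Gamma_k=\iota(G_k)$, whence $\gr H=\fh_R$.

Conversely, let $\gr H=\fh_R$ and consider the map $\delta\colon H\to G$, $(a,b)\mapsto ab^{-1}$. If $\delta(h)=\delta(h')$, then $h^{-1}h'$ lies in the diagonal of $\Gamma$. As $\fh_R$ meets the diagonal trivially, $h=h'$. So $\delta$ is injective.

We show $\delta(H\cap\Gamma_k)=G_k$ by descending induction on $k$. Given $g\in G_k$, choose $(a,b)\in H\cap\Gamma_k$ with $\sigma_k(a)-\sigma_k(b)=\sigma_k(g)$. Then $a^{-1}gb\in G_{k+1}$, so $a^{-1}gb=\delta(a',b')$ for some $(a',b')\in H\cap\Gamma_{k+1}$. Thus $g=\delta(aa',bb')$.

We may therefore define $B\colon G\to G$ by $B(ab^{-1})=b$ for $(a,b)\in H$. This map preserves each $G_k$ and induces $R$. For $g=\delta(a,b)$ and $h=\delta(a',b')$ we have $g\circ h=\delta(aa',bb')$, so that $B(g\circ h)=bb'=B(g)B(h)$.
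\end{proof}

\section{Lifts obtained from the exponential series}

In this section we prove Theorem B (a). Throughout, $(c-1)!$ is invertible in $\Lambda$.

\begin{lem}\label{lem: exp}
Let $\fk=\fk_1\oplus\dots\oplus\fk_c$ be a graded Lie algebra over $\Lambda$ whose components are free modules of finite rank. In the group $\exp(\Q\fk)$ the following hold.
\begin{itemize}
 \item[\textup{(a)}] The sets $\exp(\fk+\Q\fk_c)$ and $E=\exp(\fk_{\geq2})$ are subgroups.
 \item[\textup{(b)}] For $u,v\in\fk$, the commutator of $\exp u$ and $\exp v$ lies in $E$.
 \item[\textup{(c)}] If $u_1,\dots,u_r$ is a basis of $\fk_1$ and $z_1,\dots,z_r\in\Q\fk_c$, then
 \[
  K=\exp\bigl(\Lambda(u_1+z_1)\bigr)\cdots\exp\bigl(\Lambda(u_r+z_r)\bigr)\,E
 \]
 is a subgroup with $\gr K=\fk$.
\end{itemize}
\end{lem}

\begin{proof}
We compute in the free associative algebra on $X,Y$ modulo terms of degree greater than $c$. By Fact \ref{fact: magnus}, a rational Lie polynomial whose associative coefficients lie in $\Lambda$ is a $\Lambda$-linear combination of iterated brackets.

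(a) The terms of $\log(e^Xe^Y)$ of degree at most $c-1$ have coefficients in $\Lambda$. The term of degree $c$ takes its values in the central subspace $\Q\fk_c$, and it vanishes on $\fk_{\geq2}$.

(b) Put $e(X)=\sum_{k<c}X^k/k!$. Then $e^X=e(X)(1+X^c/c!)$, and the second factor is central. Hence the commutator of $e^X$ and $e^Y$ equals that of $e(X)$ and $e(Y)$. It has the form $1+T$, where $T$ has coefficients in $\Lambda$ and no terms of degree less than two. In $\log(1+T)$ only the summands $\pm T^k/k$ with $k\leq c/2\leq c-1$ survive. So this Lie polynomial has coefficients in $\Lambda$ and no linear term.

(c) The elements $z_i$ are central. By (b), the groups $\exp(\Lambda(u_i+z_i))$ normalise $E$ and commute with each other modulo $E$. Thus $K$ is a subgroup. Its symbols of degree one fill out $\fk_1$, and $E$ is the set of elements of $K$ for which this symbol vanishes.
\end{proof}

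\begin{lem}\label{lem: G}
The group $G$ contains $\exp(L_{\geq2})$. For each $u\in L_1$ there is $z\in\Q L_c$ with $\exp(\Lambda(u+z))\subseteq G$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem: exp} (c) to $\fk=L$ with $u_i=x_i$ and $z_i=0$. The resulting group contains $G$ and has the same graded ring, so it equals $G$. This proves the first assertion. In the same way,
\[
 G\exp(\Q L_c)=\exp(L+\Q L_c),
\]
so that $\exp(u+z)\in G$ for some $z\in\Q L_c$.

It remains to show that $g\in\exp(\Q L)$ belongs to $G$ whenever $g^m\in G$ for a positive integer $m$ invertible in $\Lambda$. Suppose that $g=g_1e$ with $g_1\in G$ and $e\in\exp(\Q L_{\geq k})$, as is the case for $k=1$. The element $g_1^{-m}g^m$ lies in $G_k$ and has symbol $m\sigma_k(e)$. Hence $\sigma_k(e)\in L_k$, and after changing $g_1$ we may replace $k$ by $k+1$. For $k=c+1$ we obtain $g\in G$.
\end{proof}

\begin{thm}\label{thm: positive}
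If $(c-1)!$ is invertible in $\Lambda$, then every graded Rota--Baxter operator $R$ on $L$ lifts.
\end{thm}

\begin{proof}
Let $\fk=\fh_R$ and choose a basis $u_1,\dots,u_n$ of $\fk_1$. We apply Lemma \ref{lem: G} in both factors of $\Gamma$. It gives $\exp(\fk_{\geq2})\subseteq\Gamma$, as well as elements $z_i\in\Q L_c\oplus\Q L_c$ with $\exp(\Lambda(u_i+z_i))\subseteq\Gamma$. Put
\[
 H=\exp\bigl(\Lambda(u_1+z_1)\bigr)\cdots\exp\bigl(\Lambda(u_n+z_n)\bigr)\exp(\fk_{\geq2})\subseteq\Gamma .
\]
The $z_i$ need not lie in $\Q\fk_c$. However, they are central and of degree $c\geq2$, which is all that the proof of Lemma \ref{lem: exp} (c) uses. Hence $H$ is a subgroup with $\gr H=\fh_R$, and Lemma \ref{lem: graph} applies.
\end{proof}

\section{The obstruction at a prime}

We now show that the bound in Theorem \ref{thm: positive} is sharp over $\Z_{(p)}$. From here on, $p$ is a prime which is not invertible in $\Lambda$, and a bar denotes reduction modulo $p$. The following lemma will be used again in Section \ref{sec: integral}.

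\begin{lem}\label{lem: reduction}
Let $M$ be a filtered abelian group whose graded components are free $\Lambda$-modules of finite rank. Let $R$ be a graded endomorphism of $\gr M$, and let $N\subseteq M\times M$ be a subgroup with $\gr N=\fh_R$. Give $\bar M=M/pM$ the image filtration, and let $\bar N$ be the image of $N$ in $\bar M\times\bar M$. Then
\[
 \gr\bar M=\gr M/p\gr M\qquad\text{and}\qquad\gr\bar N=\fh_{\bar R}.
\]
\end{lem}

\begin{proof}
The groups $M/M_k$ are torsion-free, so $M_k\cap pM=pM_k$. This gives the first equality. Clearly $\gr\bar N\supseteq\fh_{\bar R}$. Equality follows from the estimate
\[
 \dim_{\F_p}\bar N\leq\dim_{\F_p}N/pN\leq\dim_{\F_p}\fh_R/p\fh_R=\dim_{\F_p}\fh_{\bar R}. \qedhere
\]
\end{proof}

\begin{thm}\label{thm: local}
Let $\Lambda=\Z_{(p)}$ and $p<c<2(n-1)(p-1)$. Then there is a graded Rota--Baxter operator on $L$ which does not lift.
\end{thm}

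\begin{proof}
Put $m=n-1$, $y=x_n$ and $W=\Lambda x_1\oplus\dots\oplus\Lambda x_m$. Let $L_{(i,j)}$ be the span of the brackets with $i$ entries from $W$ and $j$ entries equal to $y$. Identify $\bar W$ with $\F_{p^m}$, and let $\zeta$ generate the multiplicative group of this field. Choose an automorphism $A$ of $W$ which reduces to multiplication by $-\zeta$.
\medskip

\textbf{Step 1: The operator.}
Define endomorphisms $\alpha,\beta$ of the Lie algebra $L$ by
\[
 \alpha(y)=py,\quad\alpha|_W=1+pA,\qquad\beta(y)=(p-1)y,\quad\beta|_W=pA .
\]
On $L_{(i,j)}$ we have $\alpha=p^j\alpha_0$ and $\beta=p^i\beta_0$, where $\alpha_0$ and $\beta_0$ are invertible and $\bar\alpha_0=1$. We claim that $\alpha-\beta$ is $p^{\min(i,j)}$ times an automorphism of $L_{(i,j)}$. This is clear for $i\neq j$.

For $i=j$ we have to show that $1$ is not an eigenvalue of $\bar\beta_0$. The space $\bar L_{(j,j)}$ embeds into the tensor algebra. Hence each eigenvalue has the form $\zeta^s$, where $s$ is a sum of $j$ numbers from $\{1,p,\dots,p^{m-1}\}$. Consider a shortest non-empty sum of such numbers which is divisible by $p^m-1$. No number occurs $p$ times in it, since $p$ equal summands could be replaced by a single one modulo $p^m-1$. So the sum equals $p^m-1$ and has $m(p-1)$ terms. As $j\leq c/2<m(p-1)$, the claim follows.

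Consequently the operator $R=\beta(\alpha-\beta)^{-1}$ on $\Q L$ preserves $L$, and
\[
 \Q\fh_R=\{(\alpha u,\beta u)\mid u\in\Q L\}.
\]
This is a Lie algebra generated in degree one. In particular, $R$ is a graded Rota--Baxter operator on $L$. It satisfies $Ry=(p-1)y$, and
\begin{equation}\label{eq: local}
 \bar R=0\ \text{ on }\bar W,\qquad\bar R\text{ is bijective on }\bar L_{(1,j)}\ \text{ for }j\geq1 .
\end{equation}
Assume that $\Gamma$ has a subgroup $H$ with $\gr H=\fh_R$.
\medskip

\textbf{Step 2: Passage to a metabelian quotient.}
Let $M=W\otimes\Lambda[Y]/(Y^c)$, filtered by $M_k=Y^{k-1}M$. Form the group $P=M\rtimes\Lambda$, where $\lambda\in\Lambda$ acts by the binomial series $(1+Y)^\lambda$, and put $P_k=M_k$ for $k\geq2$. The same construction over $\Q$ gives a rational nilpotent group of class $c$. Hence there is a homomorphism $G\to P$ which sends $\exp(\lambda x_i)$ to $\lambda x_i\in M$ for $i\leq m$ and $\exp(\lambda y)$ to $\lambda\in\Lambda$. On graded rings it kills $L_{(i,j)}$ for $i\geq2$ and identifies $L_{(1,j)}$ with $Y^jW$. So $R$ descends to an operator $R'$ on $\gr P$.

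Let $H'$ be the image of $H$ in $P\times P$. Then $\gr H'\supseteq\fh_{R'}$, and we prove equality by comparing torsion-free ranks. Choose $v,h_1,\dots,h_m\in H$ whose symbols of degree one are $(\alpha y,\beta y)$ and $(\alpha x_i,\beta x_i)$. Since $\Q\fh_R$ is generated in degree one, these elements generate a subgroup $H_0$ with $\rk H_0=\rk H$. By additivity of the rank, $\rk H'$ is at most the rank of the image of $H_0$. The images of the $h_i$ lie in the abelian group $M\times M$, on which $(v-1)^c=0$. Therefore
\[
 \rk H'\leq mc+1=\rk\fh_{R'} .
\]
As $\fh_{R'}$ is a direct summand of the torsion-free group $\gr(P\times P)$, we obtain $\gr H'=\fh_{R'}$.
\medskip

\textbf{Step 3: Reduction modulo $p$.}
Put $N=H'\cap(M\times M)$. By Step 2, $\gr N$ is the graph of the restriction of $R'$ to $\gr M=\bigoplus_jL_{(1,j)}$, so Lemma \ref{lem: reduction} applies. Fix $0\neq u\in\bar W$. By \eqref{eq: local} there is $(a,b)\in\bar N$ with leading term $(u,0)$. Since $\bar R$ is surjective in the degrees $2,\dots,c$ of $\gr\bar M$, we can subtract elements of $\bar N$ of these filtration degrees, one after another, to achieve $b=0$.

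Conjugation by $v$ preserves $\bar N$. On the first factor it acts as $(1+Y)^p=1+Y^p$. Hence $(Y^pa,0)\in\bar N$. Since $p<c$, this element is non-zero and has leading term $(Y^pu,0)$. Thus $\bar R(Y^pu)=0$, which contradicts \eqref{eq: local}. By Lemma \ref{lem: graph}, $R$ does not lift.
\end{proof}

Theorems \ref{thm: positive} and \ref{thm: local} together prove Theorem B.

\section{Counterexamples over the integers}\label{sec: integral}

The operator of Theorem \ref{thm: local} may have denominators prime to $p$. To avoid them, we move $W$ to so high a degree that brackets with two entries from $W$ vanish. Only $p$ integrality conditions remain, and these can be met simultaneously.

\begin{defn}\label{defn: triangular}
A \emph{$p$-triangular decomposition of width $m$} of $L_{n,c}$ is a decomposition of the additive group
\[
 L_{n,c}=\fn_+\oplus\fc\oplus\fn_-
\]
into graded subrings with $[\fc,\fn_\pm]\subseteq\fn_\pm$ and
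\[
 \fc=\Z y\oplus W\oplus YW\oplus\dots\oplus Y^pW,\qquad Y=\ad y .
\]
Here $y\neq0$ is homogeneous of degree $w$, the group $W$ has rank $m\geq1$ and is homogeneous of degree $d$, and we require
\begin{equation}\label{eq: degrees}
 d+pw\leq c<d+(p+1)w,\qquad c<2d .
\end{equation}
\end{defn}

These inequalities imply $pw<d$. By Fact \ref{fact: shirshov}, $Y^j$ is injective on $W$ for $j\leq p$.

\begin{constr}\label{constr}
For $1\leq j\leq p$ consider the polynomial
\[
 f_j(X)=p^{j-1}+\bigl(p^j-(p-1)^j\bigr)X .
\]
Each $f_j$ is primitive, and hence so is their product. By Fact \ref{fact: skolem} there is an algebraic integer $\theta$ for which all $\varepsilon_j=f_j(\theta)$ are units. They are then units of $\Z[\theta]$. Let $m$ be the degree of $\theta$. For $p=2$ we take $\theta^2=\theta+1$, so that
\[
 m=2,\qquad\varepsilon_1=1+\theta=\theta^2,\qquad\varepsilon_2=2+3\theta=\theta^4 .
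\]
Define elements of $\Z[\theta]$ by
\[
 r_0=p\theta,\qquad r_j=(p-1)^j\theta\,\varepsilon_j^{-1}\quad(1\leq j\leq p).
\]
Given a $p$-triangular decomposition of width $m$, identify the additive group $W$ with $\Z[\theta]$. Let $R$ be the graded endomorphism of $L_{n,c}$ with
\[
 R|_{\fn_+}=0,\qquad R|_{\fn_-}=-1,\qquad Ry=(p-1)y,\qquad R(Y^ju)=Y^j(r_ju)\quad(u\in W).
\]
\end{constr}

Extending an operator from the middle term of a triangular decomposition by $0$ and $-1$ is a standard device (see e.g.\ \cite{BuG}).

\begin{lem}\label{lem: RB}
The map $R$ is a Rota--Baxter operator. Its reduction $\bar R$ vanishes on $\bar W$, and in all degrees greater than $d$ we have
\begin{equation}\label{eq: kerim}
 \ker\bar R=\bar\fn_+,\qquad\im\bar R=\bar\fc\oplus\bar\fn_- .
\end{equation}
\end{lem}

\begin{proof}
The graph $\fh_R$ is the sum of $\fn_+\times0$, of $0\times\fn_-$ and of the graph of $R|_\fc$. The first two are commuting subrings which are normalised by $\fc\times\fc$. So it suffices to show that the graph of $R|_\fc$ is a subring.

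By \eqref{eq: degrees}, the sum of the groups $Y^jW$ is abelian and $Y^{p+1}W=0$. Hence only the brackets of $(py,(p-1)y)$ with the graph of $R|_{Y^jW}$ for $j<p$ have to be checked. For $j\geq1$ we have $1+r_j=p^{j-1}(1+p\theta)\varepsilon_j^{-1}$. It follows that
\[
 \bigl(p(1+r_j),\,(p-1)r_j\bigr)=\kappa_j\,(1+r_{j+1},\,r_{j+1})\qquad(0\leq j<p),
\]
where $\kappa_0=p\varepsilon_1$ and $\kappa_j=\varepsilon_{j+1}\varepsilon_j^{-1}$ for $j\geq1$. Since $\kappa_j\in\Z[\theta]$, these brackets lie in the graph.

Finally, $\varepsilon_2\equiv-\theta$ modulo $p$. Thus $\theta$, and with it $r_1,\dots,r_p$, are invertible modulo $p$, whereas $r_0\equiv0$. This gives the assertions about $\bar R$.
\end{proof}

\begin{thm}\label{thm: global}
Let $R$ be as in Construction \ref{constr}, and suppose that $p$ is not invertible in $\Lambda$. Then the extension of $R$ to $L=L^\Lambda_{n,c}$ does not lift.
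\end{thm}

\begin{proof}
We extend scalars to $\Lambda$ without changing the notation. Assume that $\Gamma$ has a subgroup $H$ with $\gr H=\fh_R$. The group $M=G_d$ is abelian because $2d>c$, and $N=H\cap(M\times M)$ is normal in $H$. By Lemma \ref{lem: reduction}, we have $\gr\bar M=\bar L_{\geq d}$, and $\gr\bar N$ is the graph of $\bar R$ on this space.

The group $G$ acts on $\bar M$ by conjugation. For $t\in G_k$, the operator $t-1$ raises the filtration by at least $k$ and induces $\ad\sigma_k(t)$ on $\gr\bar M$.
\medskip

\textbf{Step 1: Choice of an element of $H$.}
We construct $v=(g,g')\in H\cap\Gamma_w$ with symbol $(py,(p-1)y)$, an integer $e$ with $w<e\leq pw$ and an element $s\in\fn_-$ of degree $e$ with the following property. The operator $g-1$ raises the filtration of $\bar M$ by at least $e$, and it induces
\begin{equation}\label{eq: D}
 D=\begin{cases}\ad\bar s,\ \text{ where }\bar s\neq0,&\text{if }e<pw,\\ Y^p+\ad\bar s&\text{if }e=pw.\end{cases}
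\end{equation}

Start with any $v$ having the required symbol, and choose $t_w\in G_w$ with symbol $y$. For $e=w+1$ we then have a factorisation
\begin{equation}\label{eq: factor}
 g=t_w^p\,t_{w+1}^p\cdots t_{e-1}^p\,z,\qquad t_k\in G_k,\quad z\in G_e .
\end{equation}
Suppose that \eqref{eq: factor} holds for some $e$ with $w<e\leq pw$. Since $w<e<d$, the ring $\fc$ has no component of degree $e$. So $\sigma_e(z)=s_++s$ with $s_+\in\fn_+$ and $s\in\fn_-$. Multiply $v$ on the right by an element of $H\cap\Gamma_e$ with symbol $(-s_+,0)$. This leaves $\sigma_w(v)$ unchanged and achieves $\sigma_e(z)=s$. If $e<pw$ and $\bar s=0$, then $z\in t_e^pG_{e+1}$ for some $t_e\in G_e$, and we continue with $e+1$. Otherwise we stop.

On $\bar M$ we have $t_k^p=1+(t_k-1)^p$. The operator $(t_k-1)^p$ raises the filtration by at least $pk$, and for $k=w$ it induces $Y^p$. Hence \eqref{eq: factor} yields \eqref{eq: D}.
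\medskip

\textbf{Step 2: Choice of an element of $\bar N$.}
Fix $0\neq u\in\bar W$. Since $\bar Ru=0$, there is $(a,b)\in\bar N$ with leading term $(u,0)$. We arrange that $b$ is either zero or has its leading term in $\bar\fn_+$.

Indeed, suppose that $b\in\bar M_k$ with $k>d$, as is the case for $k=d+1$. By \eqref{eq: kerim} we can subtract an element of $\bar N\cap(\bar M_k\times\bar M_k)$ so that $\sigma_k(b)\in\bar\fn_+$. If this symbol is zero, we repeat the argument with $k+1$. The leading term of $a$ is not affected.
\medskip

\textbf{Step 3: The contradiction.}
Consider the element
\[
 (a',b')=\bigl((g-1)a,\,(g'-1)b\bigr)\in\bar N .
\]
The symbol of $a'$ in degree $d+e\leq c$ is $Du$, which lies in $\bar\fc\oplus\bar\fn_-$. We claim that $Du\neq0$. If $e=pw$, its component in $\bar\fc$ is $Y^pu$. This is non-zero because $Y^p$ maps $W$ isomorphically onto a direct summand of $L$. If $e<pw$, then $Du=[\bar s,u]\neq0$ by Fact \ref{fact: shirshov}. Thus $a'$ has leading term $Du$.

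Next, $b'$ is either zero or has its leading term in $\bar\fn_+$. This is trivial for $b=0$. Otherwise let $b_k\in\bar\fn_+$ be the leading term of $b$, of degree $k>d$. If $k+w>c$, then $b'=0$. If $k+w\leq c$, then $b'$ has the symbol $-[\bar y,b_k]\in\bar\fn_+$ in degree $k+w$, and this symbol is non-zero by Fact \ref{fact: shirshov}.

Let $(\xi,\eta)$ be the leading term of the pair $(a',b')$. It has degree greater than $d$ and belongs to the graph of $\bar R$. We have just seen that $\eta\in\bar\fn_+$, and also $\eta\in\im\bar R$. By \eqref{eq: kerim}, $\eta=0$. Hence $\xi\neq0$, which forces $\xi=Du\in\bar\fc\oplus\bar\fn_-$. But $(\xi,0)$ lies in the graph of $\bar R$ only if $\xi\in\ker\bar R=\bar\fn_+$. This is a contradiction, and Lemma \ref{lem: graph} shows that $R$ does not lift.
\end{proof}

It remains to supply the decompositions. We write $C_k=\frac1{k+1}\binom{2k}{k}$ for the Catalan numbers.

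\begin{prop}\label{prop: existence}
The Lie ring $L_{n,c}$ has a $p$-triangular decomposition of width $m\geq 1$ in each of the following cases:
\begin{itemize}
 \item[\textup{(a)}] $n\geq3$, $c\geq2p+1$ and $2^{c-p-2}\geq m$;
 \item[\textup{(b)}] $n\geq2$, $c\geq4p+2$ and $C_{\lfloor c/2\rfloor-p-1}\geq m$.
\end{itemize}
\end{prop}

\begin{proof}
A decomposition of $L_{n,c}$ gives one of $L_{n+1,c}$ if we add the ideal generated by $x_{n+1}$ to $\fn_+$. So we may take $n=3$ in (a) and $n=2$ in (b).

(a) Call the generators $x,y,z$, and put $w=1$ and $d=c-p$. Then \eqref{eq: degrees} holds. For a word $\omega=a_1\cdots a_k$ in $y$ and $z$, write $\omega\cdot x=\ad a_1\cdots\ad a_k(x)$. By Fact \ref{fact: elimination}, these elements with $0\leq k<c$ form a basis of the part of $L_{3,c}$ which is linear in $x$.

Choose a set $S$ of $m$ words of length $d-1$ which begin with $z$. This is possible since $2^{d-2}\geq m$. Let $W$ be the span of $S\cdot x$, and define the three summands as follows.
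\begin{itemize}
 \item $\fc$ is spanned by $y$ and the elements $y^j\tau\cdot x$ with $\tau\in S$ and $0\leq j\leq p$.
 \item $\fn_-$ is spanned by the Lie monomials in $y,z$ which involve $z$, and by the elements $\omega\tau\cdot x$ where $\tau\in S$ and $\omega$ contains $z$.
 \item $\fn_+$ is spanned by the Lie monomials of degree at least two in $x$, and by the elements $\omega\cdot x$ where $\omega$ has no suffix in $S$.
\end{itemize}
Their sum is direct and equals $L_{3,c}$. All three are stable under $\ad y$. For $\fn_+$ this holds because no word in $S$ begins with $y$.

A bracket of two monomials which both involve $x$ lies in $\fn_+$. If both have degree at least $d$, it vanishes. Finally, the bracket of $\omega\tau\cdot x$, where $\tau\in S$, with a Lie monomial in $y,z$ involving $z$ lies in $\fn_-$. These remarks show that the three summands are subrings and that $[\fc,\fn_\pm]\subseteq\fn_\pm$.

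(b) Put $k=\lfloor c/2\rfloor-p$, $w=2$ and $d=2k$. Then \eqref{eq: degrees} holds. Let $F$ be the free Lie ring on $x_1,x_2$. Write $F=F_+\oplus F_0\oplus F_-$ according to the sign of the degree in $x_1$ minus the degree in $x_2$. These are subrings, and $[F_0,F_\pm]\subseteq F_\pm$.

By Lemma \ref{lem: catalan}, $F_0$ has a homogeneous free generating set with one element $y$ of degree two and $C_{k-1}\geq m$ elements of degree $d$. Let $W$ be spanned by $m$ of the latter, and let $\fc$ be the subring generated by $y$ and $W$. If $\fm$ is the ideal of $F_0$ generated by the remaining free generators, then $F_0=\fm\oplus\fc$. Put $\fn_+=F_+\oplus\fm$ and $\fn_-=F_-$. Modulo terms of degree greater than $c$ this is the required decomposition, since \eqref{eq: degrees} leaves only $y$ and $W,YW,\dots,Y^pW$ in $\fc$.
\end{proof}

\begin{proof}[Proof of Theorems A and C]
Fix $p$ and let $m$ be as in Construction \ref{constr}. The hypotheses of Proposition \ref{prop: existence} (b) hold for all large $c$, so Theorem \ref{thm: global} gives the first assertion of Theorem C. Every proper subring of $\Q$ has a non-invertible prime, and over $\Q$ all operators lift by Theorem \ref{thm: positive}. This gives the second assertion.

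For $p=2$ we have $m=2$. The hypotheses of Proposition \ref{prop: existence} then hold for $n\geq3$ and $c\geq5$, and also for $n\geq2$ and $c\geq10$. Theorem \ref{thm: global} with $\Lambda=\Z$ yields Theorem A.
\end{proof}

\begin{ex}\label{ex: golden}
Let $n=3$, $c=5$ and $p=2$. In the proof of Proposition \ref{prop: existence} (a) we have $S=\{zz,zy\}$, so $W$ has the basis
\[
 u_1=[z,[z,x]],\qquad u_2=[z,[y,x]] .
\]
Identify $u_1$ with $1$ and $u_2$ with the golden ratio $\theta$. Then $r_0=2\theta$, $r_1=\theta^{-1}$ and $r_2=\theta^{-3}$. Explicitly, $Ry=y$ and
\begin{align*}
 R(u_1)&=2u_2, & R(u_2)&=2u_1+2u_2,\\
 R(Yu_1)&=Y(u_2-u_1), & R(Yu_2)&=Yu_1,\\
 R(Y^2u_1)&=Y^2(2u_2-3u_1), & R(Y^2u_2)&=Y^2(2u_1-u_2).
\end{align*}
Together with $R|_{\fn_+}=0$ and $R|_{\fn_-}=-1$, this defines a graded Rota--Baxter operator on $L_{3,5}$ which does not lift to $N_{3,5}$. By Theorem \ref{thm: positive} it lifts over $\Z[1/6]$.
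\end{ex}

\begin{problem}\label{problem}
Our results over $\Z$ leave open the classes $c=3,4$, and in rank two also the classes $5\leq c\leq9$. Does every graded Rota--Baxter operator lift in these cases? Over $\Z_{(2)}$, Theorem \ref{thm: local} gives a counterexample already for $n=c=3$.
\end{problem}

\appendix
\section{Free Lie rings and algebraic units}\label{app}

We state the classical results used above and derive one consequence of them.

\begin{fact}[{Magnus, Witt; see \cite[Chapter 5]{MKS} and \cite[Chapter II]{Bou}}]\label{fact: magnus}
The free Lie ring on $x_1,\dots,x_n$ is a direct summand of the additive group of the free associative ring. In the free associative $\Q$-algebra modulo terms of degree greater than $c$, the elements $\exp x_i$ generate a copy of $N_{n,c}$. Its lower central series is induced by the degree filtration, and its graded Lie ring is $L_{n,c}$.
\end{fact}

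\begin{fact}[{Shirshov, Witt; see \cite{Wit} and \cite[Chapter 2]{Reu}}]\label{fact: shirshov}
Over a field, every subalgebra of a free Lie algebra is free, and a graded subalgebra has a homogeneous free generating set. In particular, commuting elements are linearly dependent. So two non-zero homogeneous elements of different degrees have a non-zero bracket.
\end{fact}

\begin{fact}[{Lazard elimination; see \cite[Chapter II, \S2]{Bou}}]\label{fact: elimination}
In the free Lie ring on $\{x\}\sqcup X$, the ideal generated by $x$ is freely generated by the elements $\ad a_1\cdots\ad a_k(x)$ with $k\geq0$ and $a_i\in X$.
\end{fact}

\begin{fact}[{Skolem \cite{Sko}; see also \cite{CR}}]\label{fact: skolem}
If the coefficients of $f\in\Z[X]$ have greatest common divisor one, then there is an algebraic integer $\theta$ such that $f(\theta)$ is an algebraic unit.
\end{fact}

The freeness in the next lemma is a case of a theorem of Witt \cite{Wit}. We include the short argument because it also counts the generators.

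\begin{lem}\label{lem: catalan}
Let $F_0$ be the subring of the free Lie ring on $x_1,x_2$ spanned by the monomials of equal degree in $x_1$ and $x_2$. Then $F_0$ has a homogeneous free generating set with exactly $C_{k-1}$ elements of degree $2k$ for each $k\geq1$.
\end{lem}

\begin{proof}
Let $\ell_{a,b}$ be the rank of the component of bidegree $(a,b)$ of the free Lie ring. Since $F_0$ is a direct summand, $K\otimes F_0$ is a graded subalgebra of a free Lie algebra for every prime field $K$. By Fact \ref{fact: shirshov} it is free. By the Poincar\'e--Birkhoff--Witt theorem, the number $g_k$ of its free generators of degree $2k$ is determined by
\[
 \Bigl(1-\sum_{k\geq1}g_kq^k\Bigr)^{-1}=\prod_{k\geq1}(1-q^k)^{-\ell_{k,k}} .
\]
This number does not depend on $K$. Hence $F_0/[F_0,F_0]$ is free abelian of rank $g_k$ in degree $2k$. Homogeneous lifts of a basis generate $F_0$, and a comparison of ranks shows that they generate it freely.

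To find $g_k$, take logarithms in the identity $\prod_{a,b}(1-s^at^b)^{-\ell_{a,b}}=(1-s-t)^{-1}$ and keep only the powers of $q=st$. This gives
\[
 \log\prod_{k\geq1}(1-q^k)^{-\ell_{k,k}}=\sum_{k\geq1}\frac1{2k}\binom{2k}{k}q^k=\log C(q),
\]
where $C(q)=\sum_{k\geq0}C_kq^k$. Since $C(q)^{-1}=1-qC(q)$, we conclude that $g_k=C_{k-1}$.
\end{proof}

\end{document}
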